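# All integrals and symmetries of the Kontsevich system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all first integrals, all trace integrals and all infinitesimal symmetries of Kontsevich's noncommutative ODE system. This proves two conjectures of Wolf and Efimovskaya: their Lax matrix generates all trace integrals, and the symmetries of bounded degree obey their dimension formula. We show that Arthamonov's commuting Hamiltonians lie in a unique maximal abelian Lie subalgebra, and we give an explicit basis of it. We also prove Liouville integrability for matrices of every size.

## 1. Introduction

Let $A=\mathbb C\langle u^{\pm1},v^{\pm1}\rangle$ be the group algebra of the free group $\mathbb F$ on $u,v$. Write $|a|$ for the class of $a$ in $|A|=A/[A,A]$. The Kontsevich system is the derivation
$$Du=uv-uv^{-1}-v^{-1},\qquad Dv=-vu+vu^{-1}+u^{-1}.$$
Put
$$h=u+v+u^{-1}+v^{-1}+u^{-1}v^{-1},\qquad c=uvu^{-1}v^{-1}.$$
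The automorphism $\iota$ exchanging $u$ and $v$ satisfies $\iota D=-D\iota$ and $\iota c=c^{-1}$.

We use the terminology of [MS, WE].

* A *full integral* is an $a\in A$ with $Da=0$.
* The space of *trace integrals* is $\mathcal H=\{f\in|A|:Df=0\}$.
* A *symmetry* is a derivation $\delta$ of $A$ commuting with $D$. Its *degree* is the largest length of a reduced word in $\delta u$ or $\delta v$. We write $S_d$ for the space of symmetries of degree at most $d$.

### Previous results

Wolf and Efimovskaya [WE] showed that $Dc=0$ and $DL=[M,L]$, where $w=(1+v^{-1})u^{-1}$ and
$$L=\begin{pmatrix}v^{-1}+u&\lambda v+w+1\\ v^{-1}+\lambda^{-1}u&v+w+\lambda^{-1}\end{pmatrix},\qquad M=\begin{pmatrix}v^{-1}-v+u&\lambda v\\ v^{-1}&u\end{pmatrix}.$$
Hence $\mathcal H$ contains the span $\mathcal L$ of the coefficients in $\lambda$ of all $|\operatorname{tr}L^n|$, $n\ge0$. They conjectured that $\mathcal H=\mathcal L$ (see also [A1, §3.5] and [A2]), and that
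$$\begin{aligned}\dim S_{4n}&=2n^2,&\dim S_{4n+1}&=2n^2+2n,\\ \dim S_{4n+2}&=2n^2+2n+1,&\dim S_{4n+3}&=2n^2+4n+1.\end{aligned}\tag{1}$$
Computer calculations [WE, WSW] verified (1) up to degree 16. Up to degree 14 they also confirmed $\mathcal H=\mathcal L$ and found no full integrals outside $\mathbb C[c^{\pm1}]$.

Arthamonov [A1] constructed Hamiltonian derivations $X_f$, $f\in|A|$, and a Lie bracket on $|A|$, with $D=X_{|h|}$. He proved that the elements $|h^m|$ commute, and asked whether every trace integral comes from the algebra generated by $h$ and $c^{\pm1}$. In [A2] he proved Liouville integrability for $2\times2$ matrices.

Later work gives a quasi-Poisson formulation [A3], commuting Hamiltonians for noncommutative networks and dimers [O, AOS, GK], and a modified Kontsevich system [AF]. These works construct integrals. To my knowledge, completeness was known only in the finite ranges above.

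### New results

Put $\beta=vu^{-1}v^{-1}$ and $r=(1-yv)^{-1}=\sum_{j\ge0}y^jv^j$. Define
$$Z=\lambda^{-1}(1+y)\,ur\beta+y\,(v^{-1}+ur+ru^{-1}v^{-1}+r\beta)+\lambda y^2r,\tag{2}$$
$$\Lambda=|\log(1-yv)|+|\log(1-Z)|.$$
These formal series are defined because every term of $Z$ has positive weight when $y$ and $\lambda^{-1}$ have weight 1. For $m\ge0$ and $k\ge1$ set
$$H_{m,0}=|h^m|,\qquad H_{m,k}=-(m+k)\,[y^m\lambda^{-k}]\Lambda,\qquad H_{m,-k}=\iota H_{m,k},$$
where the square brackets denote a coefficient.

**Theorem.**

1. *The algebra of full integrals is $\mathbb C[c^{\pm1}]$.*
2. *The elements $H_{m,k}$, $m\ge0$, $k\in\mathbb Z$, form a basis of $\mathcal H$, and $\mathcal H=\mathcal L$.*
3. *The derivations $X_{H_{m,k}}$, $(m,k)\ne(0,0)$, form a basis of all symmetries. Their degrees are $2m$ for $k=0$ and $2m+4|k|+1$ for $k\ne0$. Those of degree at most $d$ span $S_d$. In particular, (1) holds for all $n$.*
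4. *$\mathcal H$ is abelian, so it is the unique maximal abelian Lie subalgebra of $|A|$ containing $|h|$. Any two symmetries commute.*
5. *For every $N\ge1$, the induced system on $GL_N^2/\!/GL_N$ is Liouville integrable. This variety has dimension $N^2+1$ and generic Poisson rank $N^2-N+2$, and $\mathcal H$ supplies $N(N+1)/2$ independent commuting functions.*

Arthamonov's family is the slice $k=0$. The new content of part 4 is that it covers *all* trace integrals and symmetries. I claim no novelty for involutivity of Lax traces as such.

The proof filters $A$ by powers of its commutator ideal, in the spirit of the Magnus expansion. On each graded piece, $D$ becomes a linear flow on products of elliptic curves. A differential of the second kind obstructs the lifting of integrals from one piece to the next, and the Lax integrals account for everything that is unobstructed.

## 2. Preliminaries

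The exponent sums in $u$ and $v$ give a bigrading of $A$ and $|A|$. The *leading part* of an element is its component of highest $u$-degree.

### Hamiltonian derivations

For a cyclically reduced word $g$, let $\partial_v|g|$ be the sum of the rotations of $g$ beginning with $v$, minus the sum of the rotations ending with $v^{-1}$. There is one term for each letter $v^{\pm1}$, and no terms cancel. Define $\partial_u$ likewise, and extend linearly. These maps are characterized by
$$\delta f=|\delta u\,u^{-1}\,\partial_uf+\delta v\,v^{-1}\,\partial_vf|\qquad\text{for every derivation }\delta.$$
Arthamonov's derivations and bracket are
$$X_fu=u\,\partial_vf,\qquad X_fv=-v\,\partial_uf,\qquad\{f,g\}=X_fg.$$
We use his results [A1, §§3.4–3.5] (see also [F]): for $f,g\in|A|$,
$$\{f,g\}=-\{g,f\},\qquad [X_f,X_g]=X_{\{f,g\}},\qquad D=X_{|h|},\qquad |h^m|\in\mathcal H.\tag{3}$$

Suppose $f=|\Phi(u,c)|$. Let $\Phi_u,\Phi_c$ be the cyclic derivatives of $\Phi$ in its two arguments, so that $\delta f=|\Phi_u\delta u+\Phi_c\delta c|$. The chain rule gives
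$$\partial_uf=u\Phi_u+c\Phi_c-v^{-1}\Phi_c\,cv,\qquad\partial_vf=u^{-1}c\,\Phi_cu-\Phi_c\,c.\tag{4}$$

Let $\varepsilon_u,\varepsilon_v$ be the derivations that multiply a word by its $u$-degree and its $v$-degree, respectively. The next lemma is an elementary version of the infinitesimal Dehn–Nielsen theorem of Kawazumi and Kuno [KK].

**Lemma 1.** *The derivations killing $c$ are exactly the $X_f+\alpha_1\varepsilon_u+\alpha_2\varepsilon_v$. Moreover, $X_f=0$ if and only if $f\in\mathbb C|1|$.*

*Proof.* Write $\delta u=ua$ and $\delta v=-vb$. Then $\delta c=0$ is equivalent to $(uv)^{-1}\delta(uv)=(vu)^{-1}\delta(vu)$, that is, to
$$a-v^{-1}av+b-u^{-1}bu=0.\tag{5}$$
This says that $(a,b)$ is a 1-cycle in the graph with vertex set $\mathbb F$ and edges $g\to v^{-1}gv$, $g\to u^{-1}gu$.

The component of $g$ has fundamental group isomorphic to the centralizer of $g$. For $g=1$, its two loops give $\varepsilon_u$ and $-\varepsilon_v$. For $g\ne1$ the centralizer is infinite cyclic, so the cycles in this component are the multiples of the nonzero cycle $(\partial_v|g|,\partial_u|g|)$ formed by the rotations. ∎

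**Lemma 2.** *If $a\in A$ vanishes in all finite-dimensional representations $\rho$, then $a=0$. If $f\in|A|$ and $\operatorname{tr}\rho(f)=0$ for all such $\rho$, then $f=0$.*

*Proof.* The first claim follows from residual finiteness of $\mathbb F$. For the second, differentiation in $\rho$ gives $\rho(\partial_uf)=\rho(\partial_vf)=0$. Thus $X_f=0$, so $f\in\mathbb C|1|$, and then $f=0$. ∎

### The quantum torus and the model leading parts

Let $A_q$ be the quantum torus over $\mathbb C[q^{\pm1}]$, with relation $uv=qvu$. The natural map $A\to A_q$ sends $c$ to $q$. The coefficient of $u^0v^0$ is a trace on $A_q$, and it induces a map $\tau:|A|\to\mathbb C[q^{\pm1}]$.

Let $W_{m,k}(a,b)$ be the sum of all words with $m$ letters $a$ and $k$ letters $b$. For $m,k\ge0$ put
$$T_{m,k}=|W_{m,k}(u,c)|,\qquad T_{m,-k}=|W_{m,k}(c^{-1}u,c^{-1})|.$$
The two definitions agree at $k=0$, since $c^{-1}u=vuv^{-1}$. Let $V_m$ be the span of the $T_{m,k}$, $k\in\mathbb Z$. The elements $T_{0,k}=|c^k|$ are linearly independent, since $\tau|c^k|=q^k$.

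**Lemma 3.** *For fixed $m\ge1$, the images in $A_q$ of the elements $\partial_uT_{m,k}$, $k\in\mathbb Z$, are linearly independent over $\mathbb C$.*

*Proof.* Let $g$ be a word in $u,c^{\pm1}$ with exponent sums $m,n$. By (4), the image of $\partial_u|g|$ is $\kappa_n(q)u^m$, where
$$\kappa_n=(m+n)q^n-nq^{m+n}.$$
The words in $T_{m,k}$ have $n=k$ if $k\ge0$, and $n=k-m$ if $k<0$. These values are distinct and differ from $-m$. The claim follows because $\kappa_0=m$ and $\kappa_n'=n(m+n)q^{n-1}(1-q^m)$. ∎

## 3. The commutative flow

Let $R=\mathbb C[u^{\pm1},v^{\pm1}]$ and $\phi=uv\in R$. In $R$ we have $Dh=0$ and $\eta:=D\phi=(v-u)(\phi+1)$. On the curve $C_e=\{h=e\}$ we have $(u+v)(\phi+1)=e\phi-1$. Therefore
$$\eta^2=(e\phi-1)^2-4\phi(\phi+1)^2,\qquad u,v=\frac{e\phi-1\mp\eta}{2(\phi+1)}.$$
The cubic has distinct roots for $e=0$, hence for generic $e$. So for generic $e$, the curve $C_e$ is the open subset $\phi\ne0,-1,\infty$ of an elliptic curve $\bar C_e$. The vector field $D=\eta\,d/d\phi$ is regular and nowhere zero on $\bar C_e$. The function $\phi$ has a single pole, of order two.

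Let $D$ act on $R^{\otimes n}$ by the Leibniz rule. Subscripts denote tensor factors.

**Lemma 4.**

(a) *The kernel of $D$ on $R^{\otimes n}$ is $\mathbb C[h_1,\dots,h_n]$.*

(b) *If $Q_i\in\mathbb C[h_1,\dots,h_n]$ and $\sum_iQ_i\phi_i\in D(R^{\otimes n})$, then all $Q_i=0$.*

(c) *If $\alpha_2\,Du/u-\alpha_1\,Dv/v-\gamma\in DR$ for scalars $\alpha_1,\alpha_2,\gamma$, then these scalars vanish.*

*Proof.* (a) Suppose $Dg=0$, and restrict $g$ to a generic product $\prod C_{e_i}$. The field $D$ is transverse to each boundary divisor in $\prod\bar C_{e_i}$, so a pole of $g$ would give a pole of $Dg$. Hence $g$ is constant on this product, and $g$ is a rational function of $h_1,\dots,h_n$. Since $h:(\mathbb C^*)^2\to\mathbb C$ is surjective and $g$ is regular, this rational function is a polynomial.

(b) For generic $e$, the functions $1$ and $\phi$ are linearly independent modulo $D\mathcal O(C_e)$. Indeed, $Dg=a\phi+b$ forces $g$ to have at most one simple pole on an elliptic curve, so $g$ is constant.

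Thus there are linear functionals on $\mathcal O(C_e)$ that kill the image of $D$ and take the values $(1,0)$ and $(0,1)$, respectively, on $(1,\phi)$. Restrict to a generic product, and apply the second functional in factor $i$ and the first in all other factors. This gives $Q_i(e_1,\dots,e_n)=0$.

(c) The hypothesis implies that $\alpha_2\,du/u-\alpha_1\,dv/v$ has no residues on a generic $\bar C_e$. At the two points with $\phi=0$ we have $(u,v)=(0,-1)$ and $(-1,0)$. So $\alpha_1=\alpha_2=0$. Then $\gamma=0$, because $1\notin D\mathcal O(C_e)$. ∎

## 4. Symbols of integrals

Put $t=c-1$, and let $I$ be the two-sided ideal generated by $t$. It is bigraded and $D$-stable, and $A/I=R$. Let $|I^k|$ be the image of $I^k$ in $|A|$.

**Lemma 5.**

(a) *The rule $a_0ta_1\cdots ta_k\mapsto a_0\otimes\dots\otimes a_k$ defines an isomorphism $I^k/I^{k+1}\to R^{\otimes(k+1)}$.*

(b) *For $k\ge2$, sending $|a_1t\cdots a_kt|$ to the sum of the cyclic permutations of $a_1\otimes\dots\otimes a_k$ identifies $|I^k|/|I^{k+1}|$ with the cyclic invariants in $R^{\otimes k}$.*

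(c) *$|A|/|I|=R$ and $|I|=\mathbb C|t|+|I^2|$.*

(d) *$\bigcap_kI^k=0$ and $\bigcap_k|I^k|=0$.*

*Proof.* There are evident surjections from $R^{\otimes(k+1)}$ onto $I^k/I^{k+1}$, and from the cyclic coinvariants of $R^{\otimes k}$ onto $|I^k|/|I^{k+1}|$. For (a) and (b) we must show that they are injective.

Take points $(u_i,v_i)\in(\mathbb C^*)^2$ with distinct $v_i$, and a matrix $E$ with zero diagonal. Choose $B$ with $B_{ij}=E_{ij}/(1-v_i/v_j)$ for $i\neq j$. Consider the representation over $\mathbb C[[\xi]]$ given by
$$u\mapsto(1+\xi B)\operatorname{diag}(u_i),\qquad v\mapsto\operatorname{diag}(v_i).$$
It sends $t$ to $\xi E+O(\xi^2)$, and any $a\in A$ to $\operatorname{diag}(a(u_i,v_i))+O(\xi)$.

For (a), let $E$ be the upper shift matrix of size $k+1$, and take the upper right entry. For (b), let $E$ be the cyclic shift of size $k$, and take the trace. In both cases the coefficient of $\xi^k$ kills $I^{k+1}$ and evaluates the stated tensor at the chosen points. Such tuples of points are dense, so injectivity follows.

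(c) The first claim is clear. The quotient $|I|/|I^2|$ is spanned by the $|tg|$ with $g=u^iv^j$. The element $ugu^{-1}g^{-1}$ is a product of $|j|$ conjugates of $c^{\operatorname{sgn}j}$. Hence
$$0=|ugu^{-1}|-|g|\equiv j\,|tg|\pmod{|I^2|}.$$
Similarly $i\,|tg|\equiv0$. Only $g=1$ remains.

(d) An element of either intersection gives a regular function on $GL_N^2$, matrix-valued or scalar, that vanishes to infinite order at $(1,1)$. This function is zero, and Lemma 2 applies. ∎

We call the images under (a), (b) and $|A|\to R$ *symbols*. The symbol maps preserve the total bidegree, and they commute with $D$ because $Dt=0$.

We need a suitable lift of $h\in R$. With $\theta=u^{-1}+v^{-1}u^{-1}+u^{-1}v^{-1}u^{-1}$, direct differentiation in $A$ gives
$$Dh=t\,vu-\theta t,\qquad D(v+u^{-1})=\theta-vu.$$
Therefore
$$J:=h+(v+u^{-1})t\qquad\text{satisfies}\qquad DJ=[t,vu].\tag{6}$$
Consequently $D(J^n)\in I$ has symbol
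$$(\phi_1-\phi_0)\,\frac{h_0^n-h_1^n}{h_0-h_1}.\tag{7}$$

Let $\chi_j$ denote the complete homogeneous symmetric polynomial of degree $j$.

**Proposition 6.**

(a) *The symbol of a full integral in $I^k$ is constant.*

(b) *For $k\ge2$, the symbol of an element of $\mathcal H\cap|I^k|$ is a linear combination of the $\chi_j(h_1,\dots,h_k)$.*

*Proof.* (a) By Lemma 4(a), the symbol is a polynomial $P(h_0,\dots,h_k)$. Lift it to $\widetilde P\in I^k$ by replacing each monomial $\prod h_i^{n_i}$ with $J^{n_0}tJ^{n_1}\cdots tJ^{n_k}$. The integral differs from $\widetilde P$ by an element of $I^{k+1}$. So the symbol of $D\widetilde P\in I^{k+1}$ lies in the image of $D$.

Let $P^{(i)}$ be $P$ evaluated at $(h_0,\dots,h_{k+1})$ with $h_i$ omitted. By (7), the symbol of $D\widetilde P$ is
$$\sum_{i=0}^k(\phi_{i+1}-\phi_i)\,Q_i,\qquad Q_i=\frac{P^{(i+1)}-P^{(i)}}{h_i-h_{i+1}}.\tag{8}$$
Lemma 4(b) gives $Q_0=0$ and $Q_i=Q_{i-1}$. So all $Q_i$ vanish, and $P$ is constant.

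(b) Now the symbol $P(h_1,\dots,h_k)$ is cyclically invariant. Lift each monomial to $\frac1k|J^{n_1}t\cdots J^{n_k}t|$. The same argument gives (8) in the variables $h_0,\dots,h_k$, with indices taken modulo $k+1$. By Lemma 4(b), all $Q_i$ equal one polynomial $Q$. Equivalently,
$$P^{(i)}+h_iQ\quad\text{is independent of }i.\tag{9}$$
Each $\chi_j$ satisfies (9), with $Q=\chi_{j-1}(h_0,\dots,h_k)$ and $\chi_{-1}=0$. After subtracting a combination of the $\chi_j$, we may assume $P(x,0,\dots,0)=0$.

We show by induction on $l$ that $P$ vanishes at all points with at most $l$ nonzero coordinates. For $l=1$ this follows from cyclic invariance. For $l\ge2$, we may assume by density that the $l$ nonzero coordinates are distinct. Put $h_0=0$. By induction, $P^{(i)}=0$ whenever $h_i\ne0$. Applying (9) to two such indices gives $Q=0$ at this point, and then $P^{(0)}=0$. Thus $P=0$. ∎

**Proof of Theorem, part 1.** Let $Da=0$. By Proposition 6(a), for each $k$ there is a polynomial $p_k$ with $a\equiv p_k(c)\pmod{I^k}$. The Laurent polynomial $\psi=\tau|a|$ satisfies $\psi\equiv p_k\pmod{(q-1)^k}$. Hence $a-\psi(c)\in\bigcap I^k=0$. ∎

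## 5. A completeness criterion

**Proposition 7.** *Suppose that for all $m\ge0$ and $k\in\mathbb Z$ we are given $f_{m,k}\in\mathcal H$ with leading part $T_{m,k}$. Then the $f_{m,k}$ form a basis of $\mathcal H$.*

*Proof.* The leading parts are linearly independent by Section 2. Let $\mathcal H_m$ be the space of trace integrals of $u$-degree at most $m$. It suffices to show that $\mathcal H_0=V_0$, and that for $m\ge1$ the component of $u$-degree $m$ of every $f\in\mathcal H_m$ lies in $V_m$. Throughout, we use that a polynomial of degree $j$ in the $h_i$ has $u$-degree exactly $j$.

*Step 1: $\mathcal H_0=V_0$.* For $k\ne1$, an element of $\mathcal H_0\cap|I^k|$ has constant symbol. So it is a multiple of $|t^k|$ modulo $|I^{k+1}|$. For $k=1$ the same holds by Lemma 5(c). The argument with $\tau$ in the proof of part 1 now gives $\mathcal H_0=|\mathbb C[c^{\pm1}]|=V_0$.

*Step 2: elements of $V_m$.* For $m\ge1$ and $\psi\in\mathbb C[x^{\pm1}]$ put
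$$\Theta_m(\psi)=[y^{m-1}]\,|u\,\psi(c+yu)|.$$
This vanishes on $x^j$ for $0\le j<m-1$. For $k\ge0$, expansion gives
$$\Theta_m(x^{m-1+k})=\tfrac m{m+k}\,T_{m,k},\qquad\Theta_m(x^{-1-k})=(-1)^{m-1}\tfrac m{m+k}\,T_{m,-k}.$$
The second formula uses $(c+yu)^{-1}=(1+yc^{-1}u)^{-1}c^{-1}$. So $\Theta_m$ takes values in $V_m$.

If $(x-1)^{m-1+k}$ divides $\psi$, then $\Theta_m(\psi)\in|I^k|$. In particular,
$$\Theta_{m,k}:=\Theta_m\big((x-1)^{m-1+k}\big)=\tfrac m{m+k}\,|W_{m,k}(u,t)|\ \in\ V_m\cap|I^k|.$$
For $k\ne1$ its symbol is nonzero, being a sum of monomials with positive coefficients. Set also $\Theta_{0,k}=|t^k|$.

*Step 3: for all $m,k\ge0$ there is $G_{m,k}\in\mathcal H\cap|I^k|$ with leading part $\Theta_{m,k}$.* Take $G_{0,k}=|t^k|$, and suppose the $G_{j,l}$ have been constructed for $j\le n$ and all $l$.

For $l\ge2$, Proposition 6(b) shows that the symbol of $G_{j,l}$ is a combination of $\chi_0,\dots,\chi_j$. The coefficient of $\chi_j$ is nonzero by Step 2. For $l=0$ the symbol is a polynomial in $h$ of degree $j$. Together with Lemma 5(c), this gives the following reduction.

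> $(R_n)$ Let $f\in\mathcal H\cap|I^l|$. If $l=1$, or if the symbol of $f$ has $u$-degree at most $n$, then $f$ is congruent modulo $|I^{l+1}|$ to a combination of $G_{0,l},\dots,G_{n,l}$.

Let $m=n+1$. By hypothesis, some $g\in\mathcal H$ has leading part $\Theta_{m,k}$. Suppose $g\in|I^l|$ with $l<k$. Its leading part lies in $|I^{l+1}|$, so $(R_{m-1})$ applies. It moves $g$ into $|I^{l+1}|$ without changing the leading part. After $k$ such steps we obtain $G_{m,k}$.

*Step 4: from formal to finite combinations.* Let $m\ge1$ and $f\in\mathcal H_m$, and let $f_m$ be its component of $u$-degree $m$. Apply $(R_m)$ repeatedly and take components of degree $m$. We get scalars $a_0,a_1,\dots$ with
$$f_m\equiv\sum_{k<l}a_k\Theta_{m,k}\pmod{|I^l|}\qquad\text{for all }l.\tag{10}$$
We claim that $\alpha(x)=\sum_{k\ge1}a_k(x-1)^{k-1}$ is the Taylor series of a Laurent polynomial.

Let $A$ act on the free $\mathbb C[x^{\pm1}]$-module with basis $(e_i)_{i\in\mathbb Z}$ by
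$$ue_i=e_{i-1},\qquad ve_i=e_i\ \ (i\le0),\qquad ve_i=xe_i\ \ (i\ge1).$$
Then $te_0=(x-1)e_0$, and $te_i=0$ for $i\ne0$. So $I^l$ acts by operators divisible by $(x-1)^l$.

We have $\partial_v\Theta_{m,0}=0$. For $k\ge1$, formula (4) applies to $\Theta_{m,k}$ with $\Phi_c=mW_{m,k-1}(u,t)$. Here
$$\Phi_ce_m=m(x-1)^{k-1}e_0,\qquad\Phi_ce_{m+1}=m\delta_{k,1}e_1,$$
and therefore
$$(\partial_v\Theta_{m,k})\,e_{m+1}=m\big(x(x-1)^{k-1}-\delta_{k,1}\big)\,e_1.$$
The Leibniz rule gives $\partial_v|I^l|\subset I^{l-1}$. So by (10), the coefficient of $e_1$ in $(\partial_vf_m)e_{m+1}$ has Taylor series $m(x\alpha(x)-a_1)$. This coefficient is a Laurent polynomial, which proves the claim.

It follows that $\psi=(x-1)^{m-1}(a_0+(x-1)\alpha)$ is a Laurent polynomial. By (10) and Step 2, $f_m-\Theta_m(\psi)\in\bigcap|I^l|=0$. Hence $f_m\in V_m$. ∎

## 6. The Lax integrals

We expand the logarithm of the spectral determinant at the vertices of its Newton polygon. This is in the spirit of the dimer Hamiltonians of [GK, §9].

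Direct multiplication gives
$$L-y(1-\lambda)=\begin{pmatrix}1&1\\1&\lambda^{-1}\end{pmatrix}K,\qquad K=\begin{pmatrix}v^{-1}-y&w+\lambda y\\u+\lambda y&\lambda(v-y)+1\end{pmatrix}.\tag{11}$$
For a representation $\rho$ of dimension $N$, put $P_\rho=\det\rho(K)\in\mathbb C[\lambda,y]$. Let
$$\nu_0=\lambda,\quad\nu_1=-\lambda^2y^2,\quad\nu_2=\lambda y^2,\quad\nu_3=-y,\quad\nu_4=-1.$$
Their exponents are the consecutive vertices of a pentagon $\Pi$.

**Lemma 8.** *The Newton polygon of $P_\rho$ is $N\Pi$, with vertex terms $\nu_i^N$. For each $i$ there is a unique formal series $\Lambda_i$ with coefficients in $|A|$ such that $\log(P_\rho/\nu_i^N)=\operatorname{tr}\rho(\Lambda_i)$ for all $\rho$. Its coefficients, together with $|1|$, span $\mathcal L$.*

Here the logarithm is expanded in the strictly convex cone of $\Pi$ at the vertex $\nu_i$.

*Proof.* In each line of the table, substitute for $(\lambda,y)$ and multiply the indicated parts of $K$ by $s$. The result is a matrix $\widetilde K=K_0+O(s)$.

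| $j$ | $(\lambda,y)$ | multiply by $s$ | rows of $K_0$ |
|---|---|---|---|
| 1 | $(z/s^2,\ s)$ | row 2 and column 2 | $(v^{-1},\ z),\ \ (z,\ zv)$ |
| 2 | $(z,\ 1/s)$ | both rows | $(-1,\ z),\ \ (z,\ -z)$ |
| 3 | $(zs,\ 1/s)$ | row 1 | $(-1,\ 0),\ \ (u+z,\ 1-z)$ |
| 4 | $(s,\ z)$ | nothing | $(v^{-1}-z,\ w),\ \ (u,\ 1)$ |

Each $K_0$ is invertible over $A\otimes\mathbb C(z)$. In lines 1 and 4 this follows from the Schur complements $z(1-z)v$ and $v^{-1}-z-wu=-1-z$. Computing $\det\rho(K_0)$ in each line gives
$$P_\rho=(\nu_{j-1}+\nu_j)^N\exp\operatorname{tr}\rho(\ell_j),\tag{12}$$
where
$$\ell_j=|\operatorname{tr}\log(K_0^{-1}\widetilde K)|\in s\,\big(|A|\otimes\mathbb C(z)\big)[[s]].$$
These four identities bound the support of $P_\rho$ by four sides of $N\Pi$ and determine its terms on those sides. Polynomiality in $y$ gives the fifth side.

For $i\in\{j-1,j\}$, formula (12) shows that we may take
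$$\Lambda_i=|1|\log\frac{\nu_{j-1}+\nu_j}{\nu_i}+\ell_j,$$
with the rational functions of $z$ expanded at $0$ for one value of $i$ and at $\infty$ for the other. Uniqueness follows from Lemma 2.

Let $U_j$ be the smallest subspace of $|A|$ that contains $|1|$ and is such that all coefficients of $\ell_j$ lie in $U_j\otimes\mathbb C(z)$. Laurent expansion at $0$ or at $\infty$ is injective on $\mathbb C(z)$. Hence the coefficients of $\Lambda_{j-1}$, together with $|1|$, span $U_j$, and the same is true of $\Lambda_j$. Thus $U_1=U_2=U_3=U_4$.

Finally, in line 2, formula (11) gives $K_0^{-1}\widetilde K=1-sL/(1-z)$. So $U_2=\mathcal L$. ∎

**Proof of Theorem, part 2.** We have $K_{11}^{-1}=vr$, $vw=(1+v)u^{-1}$ and $1-r(1+v)=-(1+y)vr$. These identities give
$$K_{22}-K_{21}K_{11}^{-1}K_{12}=\lambda(1-Z)v.$$
Hence $P_\rho=\lambda^N\det\rho(1-yv)\det\rho(1-Z)$, and so $\Lambda_0=\Lambda$.

Define $Z'$ by $\lambda(1-Z)=-c(1-Z')$. It is a power series in $\lambda,y$ without constant term. Since $\det\rho(c)=1$,
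$$\Lambda_4=|\log(1-yv)|+|\log(1-Z')|.$$

In each term of $yv$, $Z$ and $Z'$, the $u$-degree is at most the exponent of $y$. The only terms with equality are $\lambda^{-1}c+yu$ in $Z$ and $\lambda c^{-1}-\lambda y\,c^{-1}u$ in $Z'$. Therefore, for $m,k\ge0$ not both zero,

* $[y^m\lambda^{-k}]\Lambda_0$ has leading part $-T_{m,k}/(m+k)$;
* $[y^m\lambda^{m+k}]\Lambda_4$ has leading part $(-1)^{m+1}T_{m,-k}/(m+k)$.

By Lemma 8, these elements and $|1|$ lie in $\mathcal L\subset\mathcal H$. Proposition 7 now gives $\mathcal L=\mathcal H$.

It remains to check that every $H_{m,k}$ has leading part $T_{m,k}$. This is clear for $k=0$, and we have just shown it for $k>0$.

In each term of $Z$ the $v$-degree is also at most the exponent of $y$. The terms with equality sum to
$$\lambda^{-1}ur\beta=\lambda^{-1}(1-ycv)^{-1}c.$$
So for $k\ge1$, the component of $H_{m,k}$ of highest $v$-degree is
$$\tfrac{m+k}k\,[y^m]\,\big|\big((1-ycv)^{-1}c\big)^k\big|=|W_{m,k}(cv,c)|.$$
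Applying $\iota$ shows that $H_{m,-k}$ has leading part $T_{m,-k}$. By Proposition 7, the $H_{m,k}$ form a basis of $\mathcal H$. ∎

## 7. Symmetries

**Proof of Theorem, part 3.**

*Every symmetry is Hamiltonian.* By (3), $X_f$ is a symmetry for every $f\in\mathcal H$. Conversely, let $\delta$ be a symmetry. Then $\delta c$ is a full integral, so $c^{-1}\delta c\in\mathbb C[c^{\pm1}]$ by part 1. The map $g\mapsto|g^{-1}\delta g|$ is a homomorphism from $\mathbb F$ to an abelian group, so $|c^{-1}\delta c|=0$. Applying $\tau$ gives $\delta c=0$.

By Lemma 1, $\delta=X_f+\alpha_1\varepsilon_u+\alpha_2\varepsilon_v$. The map $f\mapsto X_f$ preserves bidegrees, so (3) gives
$$0=[\delta,D]=X_{\delta|h|}.$$
Hence $\delta|h|=\gamma|1|$ for a scalar $\gamma$. In $R$ this reads
$$-Df-\alpha_1\,Dv/v+\alpha_2\,Du/u=\gamma.$$
Lemma 4(c) gives $\alpha_1=\alpha_2=\gamma=0$. Thus $\delta=X_f$ and $Df=-\delta|h|=0$. So the space of symmetries is isomorphic to $\mathcal H/\mathbb C|1|$, and part 2 gives the stated basis.

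*The degree of $X_f$.* Let $g$ be cyclically reduced of length $\ell\ge1$. The words in $u\,\partial_v|g|$ and $v\,\partial_u|g|$ have length $\ell\pm1$. They all have length $\ell-1$ exactly when $g$ has no positive letters and $u^{-1},v^{-1}$ alternate cyclically.

So $X_{|g|}$ has degree $\ell+1$, except for the classes $|(u^{-1}v^{-1})^j|$, where it has degree $\ell-1$. Contributions from different conjugacy classes do not cancel.

For $m\ge1$, the only class of length at least $2m$ in $|h^m|$ is exceptional. The class $|(u^{-1}v^{-1})^{m-1}u^{-1}|$, of length $2m-1$, also occurs. Hence $X_{H_{m,0}}$ has degree $2m$.

*An upper bound for $k\ne0$.* Let $o$ be the midpoint of the edge $[1,v]$ in the Cayley tree of $\mathbb F$, and put $\|g\|=\operatorname{dist}(o,go)$. This function is subadditive. It is at least the translation length of $g$, which is its cyclically reduced length.

Each of the five elements $u,\ v,\ v^{-1},\ u^{-1}v^{-1},\ \beta$ has norm at most 2. By (2), a word accompanying $y^j\lambda^{-i}$ in $Z$ is a product of at most $j+2i$ of them. So all classes in $H_{m,\pm k}$, $k\ge1$, have length at most $2m+4k$.

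*The bound is attained in every combination.* Fix $\ell$, and take a nontrivial combination of the $H_{m,\pm k}$ with $k\ge1$ and $2m+4k=\ell$. Let $m$ be the largest first index that occurs.

In each term of $Z$, the total exponent sum is at least $-2$ times the exponent of $y$. Equality holds only for $\lambda^{-1}c$ and $yu^{-1}v^{-1}$. So the component of our combination with total exponent sum $-2m$ is
$$\alpha_1\,|W_{m,k}(u^{-1}v^{-1},c)|+\alpha_2\,|W_{m,k}(v^{-1}u^{-1},c^{-1})|,\qquad(\alpha_1,\alpha_2)\ne0.$$
All words here are cyclically reduced, have length $\ell$, and are not exceptional. Those in the first sum contain the subword $uv$, and those in the second do not, even cyclically. So nothing cancels, and the corresponding symmetry has degree exactly $\ell+1$.

There is only one basis element in each positive even degree. It follows that the degree of any combination of basis elements is the largest of their degrees. Hence those of degree at most $d$ span $S_d$.

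*The count.* The basis elements of degree $2j+1$ correspond to the solutions of $m+2|k|=j$ with $m\ge0$ and $k\ne0$. There are $2\lfloor j/2\rfloor$ of them. Thus
$$\dim S_{4n}=2n+\sum_{j=0}^{2n-1}2\lfloor j/2\rfloor=2n^2.$$
Degrees $4n+1$, $4n+2$ and $4n+3$ add $2n$, $1$ and $2n$ basis elements, respectively. This is (1). ∎

## 8. Involutivity and Liouville integrability

**Proof of Theorem, part 4.** Extend the scalars of $A_q$ to $\Bbbk=\mathbb C(q)$. Since $X_fc=0$, each $X_f$ induces a $\Bbbk$-linear derivation of $A_q$. We first show that it is inner. We may assume that $f=|g|$ for a word $g$ of bidegree $(i,j)$.

* If $(i,j)=(0,0)$, all rotations of $g$ have the same image in $A_q$. Their signed numbers in $\partial_u|g|$ and $\partial_v|g|$ are zero, so the derivation vanishes.
* If $j\ne0$, subtract a multiple of $\operatorname{ad}(u^iv^j)$ so that the derivation kills $u$. It then sends $v$ to some $\gamma u^iv^{j+1}$, and the relation $uv=qvu$ forces $\gamma=0$. The case $i\ne0$ is symmetric.

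So for every $f\in|A|$, the derivation $X_f$ induces $\operatorname{ad}\hat f$ for some $\hat f\in A_q$. For $f=|h|$, the leading part of $\hat h$ is a nonzero multiple of $u$.

If $f\in\mathcal H$, then $[\hat h,\hat f]$ is central and has zero constant term, so it vanishes. The centralizer of $\hat h$ is commutative, by Schur's classical argument for commuting differential operators. Indeed, $\hat h$ is invertible in the skew Laurent series ring $\Bbbk[v^{\pm1}]((u^{-1}))$. The leading part of an element commuting with $\hat h$ commutes with $u$, so it lies in some $\Bbbk u^n$. Successive subtraction shows that the element lies in the commutative ring $\Bbbk((\hat h^{-1}))$.

Now let $f,g\in\mathcal H$ and $p=\{f,g\}$. By (3), $p\in\mathcal H$, and $X_p$ induces $\operatorname{ad}[\hat f,\hat g]=0$. So $\partial_up$ vanishes in $A_q$. By part 2 and Lemma 3, $p$ cannot have positive $u$-degree. Hence $p=|\psi(c)|$ for a Laurent polynomial $\psi$.

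Finally, $\psi=\tau(X_fg)=0$, because a trace kills the image of an inner derivation. Thus $\mathcal H$ is abelian. As it is the centralizer of $|h|$, it contains every abelian subalgebra containing $|h|$. Symmetries commute by part 3 and (3). ∎

**Proof of Theorem, part 5.** By [CB], the formula $\{\operatorname{tr}f,\operatorname{tr}g\}=\operatorname{tr}\{f,g\}$ defines a Poisson bracket on $GL_N^2/\!/GL_N$. At an irreducible representation this variety is smooth of dimension $N^2+1$, and differentials of traces span its cotangent space.

*The rank.* Write a covector on $GL_N^2$ as $\operatorname{tr}(a\,\delta v\,v^{-1}+b\,\delta u\,u^{-1})$. It kills the conjugation directions exactly when (5) holds. The Poisson map sends it to the class of $(\delta u,\delta v)=(ua,-vb)$.

Before passing to classes, this is a bijection onto the variations fixing $c$. So the kernel of the Poisson map is isomorphic to the space of conjugation directions fixing $c$. Generically $c$ has distinct eigenvalues, as one sees by taking $u$ to be a cyclic shift and $v$ a generic diagonal matrix. The kernel then has dimension $N-1$, and the rank is $N^2-N+2$.

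Liouville integrability therefore requires
$$(N^2+1)-\tfrac12(N^2-N+2)=\tfrac12N(N+1)$$
independent commuting integrals. Commutativity is part 4.

*Independence.* Regular functions are algebraically independent if their leading parts under scaling of $u$ are. So it suffices to show that the field $\mathcal K$ generated by the $\operatorname{tr}T_{m,k}$, $k\ge0$, has transcendence degree at least $N(N+1)/2$.

This field contains the coefficients of $\operatorname{tr}(c+yu)^n$. Hence it contains $\det u$ and the coefficients of
$$\det(\lambda-c-yu)=\det u\cdot\det(\lambda u^{-1}-\beta-y).$$
Consider the map on pairs of matrices
$$\Psi(a,b)=\big(\operatorname{tr}W_{i,j}(a,b)\big)_{1\le i+j\le N}\in\mathbb C^{N(N+3)/2}.$$
By Newton's identities, $\mathcal K$ contains the components of $\Psi(u^{-1},\beta)$.

Let $a_0=\operatorname{diag}(x_1,\dots,x_N)$ have distinct nonzero entries, and let $E$ be the upper shift matrix. The standard argument-shift computation [MF] shows that $\Psi$ is a submersion at $(a_0,E)$. We recall it. The $N$ functions $\operatorname{tr}a^i$ have independent differentials and do not involve $b$. The $b$-gradients of the other components are nonzero multiples of the matrices $W_{i,d}(a_0,E)$, $i+d\le N-1$.

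Such a matrix is supported on the $d$-th superdiagonal. Its entries are the $d$-th divided differences of $x^{i+d}$ at consecutive nodes $x_l,\dots,x_{l+d}$. A linear relation for fixed $d$ gives a polynomial in the span of $x^d,\dots,x^{N-1}$ for which all these differences vanish. By Newton interpolation it has degree less than $d$, so it is zero. This proves submersivity.

Replacing $b$ by $a+b$ changes the components of $\Psi$ by an invertible linear map. So $\Psi$ is also a submersion at $(a_0,a_0+E)$. This point lies in
$$Y=\{(a,b):\operatorname{tr}a^i=\operatorname{tr}b^i\text{ for }1\le i\le N\},$$
which is the preimage under $\Psi$ of a linear subspace of dimension $N(N+1)/2$. Thus $\Psi$ maps a small neighbourhood of the point in $Y$ onto an open subset of that subspace.

In this neighbourhood, $a$ and $b$ are invertible and have the same simple spectrum. So $(a,b)=(u^{-1},vu^{-1}v^{-1})=(u^{-1},\beta)$ for some $u,v$. This gives the required transcendence degree. ∎

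## 9. Arthamonov's question

Let $\mathcal B$ be the image in $|A|$ of the algebra generated by $h$ and $c^{\pm1}$. Section 3.5 of the October 2014 arXiv version of [A1] states that $\mathcal B\subset\mathcal H$ and asks whether the converse holds. That statement was not used above, and it needs correction.

**Proposition 9.** *Neither of $\mathcal B$ and $\mathcal H$ contains the other. Precisely, $|hc|\notin\mathcal H$ and $|cJ|\in\mathcal H\setminus\mathcal B$.*

*Proof.* The component of $D|hc|=|(t\,vu-\theta t)c|$ of bidegree $(1,1)$ is $|cuv|-|uv|\ne0$. On the other hand, $D|cJ|=|c\,[c,vu]|=0$ by (6).

The elements $u$ and $c^{-1}u=vuv^{-1}$ freely generate $\langle u,c\rangle$. A cyclically reduced word involving both of these generators can be recovered, up to rotation, from its cyclically reduced form in $u,v$. So on the part of $|\mathbb C\langle x,c^{\pm1}\rangle|$ of degree $n\ge1$ in $x$, the substitution $x\mapsto u$ has kernel spanned by $|x^n|-|(c^{-1}x)^n|$. By symmetry, $x\mapsto v$ has kernel spanned by $|x^n|-|(cx)^n|$. These two kernels intersect trivially.

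Suppose $|cJ|=\Phi(h,c)$, where $\Phi\in|\mathbb C\langle x,c^{\pm1}\rangle|$ has degree $n$ in $x$. If $n\ge2$, comparing bidegrees $(n,0)$ and $(0,n)$ puts the top part of $\Phi$ in both kernels, which is impossible.

So $n\le1$. Write the linear part of $\Phi$ as $|x\,\psi(c)|$. Bidegrees $(1,0)$ and $(0,1)$ give
$$\psi(c)-c\in\mathbb C(1-c^{-1}),\qquad\psi(c)-c^2\in\mathbb C(1-c).$$
These conditions prescribe different coefficients of $c^2$, a contradiction. ∎
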